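\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ba}{\mathbf{a}}

\begin{document}
\title[Poincar\'e inequalities on carpets: a short proof]{A short proof of the Poincar\'e inequalities on non-self-similar Sierpi\'nski carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mackay, Tyson and Wildrick proved that the Sierpi\'nski carpet with scaling ratios $\ba=(a_1,a_2,\ldots)$ supports a $1$-Poincar\'e inequality exactly when $\ba\in\ell^1$, and a $p$-Poincar\'e inequality with $p>1$ exactly when $\ba\in\ell^2$. We give a short, self-contained proof of both statements. The curves needed for $p>1$ are obtained by translating a lattice path at random, once at each scale, and stepping around the removed squares.
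\end{abstract}

\maketitle

\section{Introduction}

Much of first-order calculus extends to metric spaces that carry a doubling measure and a Poincar\'e inequality \cite{HK}, \cite{Ch}, but the inequality can be hard to verify on a given space. Mackay, Tyson and Wildrick \cite{MTW} verified it on certain Sierpi\'nski carpets, and so found the first compact Euclidean sets with empty interior on which it holds for Lebesgue measure. The purpose of this paper is to give an elementary proof of their results.

We begin with the definition. In a metric measure space $(X,d,\mu)$, a Borel function $\rho\colon X\to[0,\infty]$ is called an \emph{upper gradient} of $u\colon X\to\R$ if $|u(\gamma(0))-u(\gamma(1))|\le\int_\gamma\rho\,ds$ for all rectifiable curves $\gamma\colon[0,1]\to X$. Barred integrals denote mean values.

\begin{definition}[Heinonen--Koskela]
Let $1\le p<\infty$. We say that $(X,d,\mu)$ supports a \emph{$p$-Poincar\'e inequality} if, for some constants $C,\lambda\ge1$,
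\begin{equation}\label{eq:PI}
\fint_B\Bigl|u-\fint_B u\,d\mu\Bigr|\,d\mu\le C\diam(B)\Bigl(\fint_{\lambda B}\rho^p\,d\mu\Bigr)^{1/p}
\end{equation}
whenever $B$ is a ball, $u$ is continuous, and $\rho$ is an upper gradient of $u$.
\end{definition}

Let $N_1,N_2,\ldots$ be odd integers, each at least $3$, and put $a_k=1/N_k$ and $\ba=(a_1,a_2,\ldots)$. Start with $S_0=[0,1]^2$. At step $k$, cut every remaining square into $N_k^2$ equal closed squares and discard the central one. Let $S_k$ be the union of the squares that are kept. The carpet is
\[
S_\ba=\bigcap_{k\ge0}S_k .
\]
It carries the Euclidean metric $d$ and the weak limit $\mu$ of the normalized Lebesgue measures on the sets $S_k$. The following are Theorems 1.5 and 1.6 of \cite{MTW}.

\begin{theorem}[Mackay--Tyson--Wildrick]\label{thmA}
A $1$-Poincar\'e inequality holds on $(S_\ba,d,\mu)$ precisely when $\ba\in\ell^1$.
\end{theorem}

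\begin{theorem}[Mackay--Tyson--Wildrick]\label{thmB}
If $\ba\in\ell^2$, then a $p$-Poincar\'e inequality holds on $(S_\ba,d,\mu)$ for every $p>1$. If $\ba\notin\ell^2$, then it holds for no $p$.
\end{theorem}

Our proof gives \eqref{eq:PI} with $\lambda=8$. The constant $C$ depends only on $\|\ba\|_1$ in Theorem \ref{thmA}, and only on $p$ and $\|\ba\|_2$ in Theorem \ref{thmB}.

Two approaches to the positive statements precede ours. In \cite{MTW}, each pair of points is joined by a family of disjoint curves, assembled along a chain of blocks. For $p>1$ the curves are bent around the removed squares by $C^2$ maps, and H\"older bounds on their directions and densities are carried through all scales. The proof also uses Keith's modulus criterion \cite{Ke}, a gluing theorem, and the stability of \eqref{eq:PI} under limits. Eriksson-Bique and Gong later treated far more general sets, in all dimensions. For $p>1$ they characterize \eqref{eq:PI} by a connectivity condition involving maximal functions, and verify that condition by an iteration \cite{EG1}. For $p=1$ they iterate a relative isoperimetric inequality and apply a theorem of Korte and Lahti \cite{EG2}. The negative statement in Theorem \ref{thmB} is proved in \cite{MTW} by repeatedly cutting and folding an arbitrary curve. Another proof \cite{DGJ} goes through metric derivations and Cheeger's differentiation theorem.

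We do not aim at the generality of \cite{EG1} and \cite{EG2}. In return, we need nothing beyond textbook measure theory and probability. The main simplification is to allow curves to overlap. Given a path through the centers of squares of one generation, we translate the \emph{whole} path by a single random vector onto the grid of the next generation. Wherever it now runs into a removed square, we let it step around that square. The detours raise the bound on the density of paths by a factor of three, but only next to the removed squares, where a path spends an expected fraction $O(a_k^2)$ of its length. Two counts and H\"older's inequality turn this into a proof (Lemma \ref{lem:weights}). For $p=1$, straight segments are enough. For the negative statement in Theorem \ref{thmB} we modify functions instead of curves, on non-overlapping squares supplied by the Borel--Cantelli lemma.

Several of the ideas are borrowed. From \cite{MTW} we take the plan of losing a factor $1+Ca_k^2$ per generation in a dual $L^q$ estimate, the use of a Cantor set of segments when $p=1$, the measure estimate in Lemma \ref{lem:measure}, and the proof of Proposition \ref{prop:no1}. The function \eqref{eq:fold} is modeled on the folding map of that paper. Deriving Poincar\'e inequalities from measures on curves goes back to Semmes \cite{Se}. Refining a flow edge by edge is a technique of Barlow and Bass \cite{BB}; see also \cite{AE}. The strategy of comparing averages on neighboring cells and then summing over scales is due to Kusuoka and Zhou \cite{KZ}, and was recently used on self-similar carpets by Murugan \cite{Mu}. Lemma \ref{lem:block} is an instance of the canonical path method \cite{DS}.

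\subsection{Outline of the paper}
Sections \ref{sec:prelim} and \ref{sec:carpets} contain a standard lemma on random curves and the facts about $\mu$ that we need. The negative statements are proved in Section \ref{sec:failure}. In Section \ref{sec:l1} we reduce \eqref{eq:PI} to an estimate for two adjacent squares, and check that estimate for $p=1$. In Section \ref{sec:l2} we check it for $p>1$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We abbreviate $S=S_\ba$. Balls are open balls of $S$, and $\lambda B(z,r)=B(z,\lambda r)$. We regard $\mu$ as a measure on the plane, and $L^p(W)$ refers to its restriction to $W$. The constants implicit in $\lesssim$, $\gtrsim$ and $\asymp$ depend at most on $p$.

\subsection{Limits of random curves}
A \emph{random curve} is a random element of the space of continuous maps $[0,1]\to[0,1]^2$ with the uniform metric.

\begin{lemma}\label{lem:limit}
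Let $\gamma_n$ be random rectifiable curves that converge uniformly to $\gamma$. Let $\sigma$ be a finite Borel measure on $[0,1]^2$, let $1\le p<\infty$, and suppose that
\[
\liminf_{n\to\infty}\E\int_{\gamma_n}g\,ds\le M\|g\|_{L^p(\sigma)}
\]
for all continuous $g\ge0$. Then $\gamma$ is almost surely rectifiable, and $\E\int_\gamma g\,ds\le M\|g\|_{L^p(\sigma)}$ for all Borel $g\ge0$.
\end{lemma}

\begin{proof}
Length is lower semicontinuous, so the case $g=1$ and Fatou's lemma show that $\gamma$ has finite expected length. For continuous $g\ge0$ and a rectifiable curve $\beta$, the integral $\int_\beta g\,ds$ is the supremum over partitions of
\[
\sum_i|\beta(t_i)-\beta(t_{i-1})|\min_{[t_{i-1},t_i]}g\circ\beta .
\]
It is therefore also lower semicontinuous in $\beta$, and Fatou's lemma gives the conclusion for such $g$. By the monotone class theorem, $\E\int_\gamma g\,ds$ is defined for all Borel $g\ge0$, and it equals $\int g\,d\nu$ for a finite Borel measure $\nu$. The inequality extends to bounded Borel $g\ge0$ by approximation in $L^p(\sigma+\nu)$, and then to all Borel $g\ge0$ by monotone convergence.
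\end{proof}

\section{Basic properties of the carpets $S_\ba$}\label{sec:carpets}

Put
\[
s_k=\prod_{j=1}^k N_j^{-1},\qquad v_k=\prod_{j=1}^k(N_j^2-1)^{-1}.
\]
A \emph{$k$-square} is a closed square of the grid $s_k\Z^2$. The $1/v_k$ such squares that make up $S_k$ are the \emph{$k$-cells}. Two $k$-cells are \emph{adjacent}, written $T\sim T'$, if they have exactly one side in common. Each $(k-1)$-cell is the union of $N_k^2-1$ $k$-cells, its \emph{children}, and a central $k$-square, which we call a \emph{$k$-hole}. The eight children that touch the hole form its \emph{ring}.

A hole lies in the interior of the cell from which it is removed. It follows that distinct holes, of the same or different generations, are disjoint, and that $S$ contains the boundary of every cell. The sets $S_k$ are compact and connected, and hence so is $S$. In particular, $\diam B(z,r)\ge\min\{r,1/2\}$.

\subsection{The measure $\mu$}
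The children of a $(k-1)$-cell with center $c$ have centers $c+s_k\xi$, where the \emph{digit} $\xi$ of the child ranges over
\[
D_k=\{\xi\in\Z^2: 0<|\xi|_\infty<N_k/2\}.
\]
Throughout, $\xi_1,\xi_2,\ldots$ are independent and $\xi_k$ is uniformly distributed in $D_k$. The first $k$ digits select a uniformly distributed $k$-cell, which contains the point
\begin{equation}\label{eq:Z}
Z=(\tfrac12,\tfrac12)+\sum_{n\ge1}s_n\xi_n .
\end{equation}
Normalized Lebesgue measure on $S_k$ is the law of a uniform point of that same cell. Letting $k\to\infty$, we see that $\mu$ is the law of $Z$.

A line meets $\lesssim1/s_k$ of the $k$-cells, and $v_k/s_k\le(3/8)^k$, so lines are $\mu$-null. Consequently every $k$-cell $T$ has $\mu(T)=v_k$. If $T$ has center $c$, then $v_k^{-1}\mu|_T$ is the law of $c+\sum_{n>k}s_n\xi_n$.

\begin{lemma}\label{lem:measure}
For $z\in S$ and $r>0$ we have $\mu(B(z,2r))\lesssim\mu(B(z,r))$. If $s_k\le2r<s_{k-1}$, then $\mu(B(z,r))\asymp(r/s_k)^2v_k$.
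\end{lemma}

\begin{proof}
If $r\ge2$, then $B(z,r)=S$. Otherwise choose $j$ with $s_j\le r/2<s_{j-1}$, and let $m=\lfloor r/(2s_j)\rfloor$, so that $1\le m<N_j$. Take a $j$-cell containing $z$. It belongs to an $m\times m$ array of $j$-squares inside its parent. This array has diameter less than $r$, and at least half of its squares are cells. On the other hand, $B(z,2r)$ meets $\lesssim(r/s_j)^2$ of the $j$-squares. Thus
\[
(r/s_j)^2v_j\lesssim\mu(B(z,r))\le\mu(B(z,2r))\lesssim(r/s_j)^2v_j .
\]
This proves the first assertion. For the second, use the last display with $4r$ in place of $r$, and apply the first assertion twice.
\end{proof}

\section{Failure of Poincar\'e inequalities}\label{sec:failure}

By a \emph{ramp} we mean a continuous function $u$ on one of the sets $S_n$ with the following two properties. First, $u(x,y)=0$ for $x<1/3$ and $u(x,y)=1$ for $x>2/3$. Second, $S_n$ is tiled by finitely many closed convex polygons, the \emph{pieces}, on each of which $u$ is affine. Let $A(u)$ be the union of the pieces on which $\nabla u\ne0$.

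If $|\nabla u|\le M$ on every piece, then $\rho=M\chi_{A(u)}$ is an upper gradient of $u$ on $S$. Indeed, every $z'\in S_n$ close enough to a given $z\in S_n$ shares a piece with it, so $|u(z')-u(z)|\le\rho(z)|z'-z|$. Along a unit speed curve, $u$ is therefore Lipschitz with derivative bounded by $\rho$.

The sets $\{x<1/3\}$ and $\{x>2/3\}$ have positive measure. Hence, for $B=S$, the left side of \eqref{eq:PI} has a positive lower bound valid for all ramps. To disprove the $p$-Poincar\'e inequality, it suffices to find ramps with $M^p\mu(A(u))$ arbitrarily small.

\begin{proposition}\label{prop:no1}
The $1$-Poincar\'e inequality fails on $S_\ba$ when $\ba\notin\ell^1$.
\end{proposition}

\begin{proof}
Let $u$ increase linearly from $0$ to $1$ across the middle column of $k$-squares of $[0,1]^2$, where $k\ge1$. This column contains $\prod_{j\le k}(N_j-1)$ cells, and $M=1/s_k$. So $M\mu(A(u))=\prod_{j\le k}(1+a_j)^{-1}$, which tends to zero.
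\end{proof}

\begin{proposition}\label{prop:no2}
For every $p\ge1$, the $p$-Poincar\'e inequality fails on $S_\ba$ when $\ba\notin\ell^2$.
\end{proposition}

\begin{proof}
Consider the ramps whose gradient on each piece is either $0$ or $3\eta$, where $\eta$ is one of the four vectors $(\pm1,0)$, $(0,\pm1)$. One example equals $3x-1$ for $1/3\le x\le2/3$. Given such a ramp $u$, defined on $S_n$, we construct another one, $u'$, with
\begin{equation}\label{eq:gain}
\mu(A(u'))\le(1-\delta)\mu(A(u)),
\end{equation}
where $\delta>0$ is an absolute constant. Iterating \eqref{eq:gain} proves the proposition.

Call a cell of generation greater than $n$ \emph{usable} if, for some $\eta$, it has digit $\eta$ and lies in a piece on which $\nabla u=3\eta$. The independent events $\{\xi_k=\eta\}$ have probabilities at least $a_k^2$. By the second Borel--Cantelli lemma, almost surely each of the four vectors $\eta$ occurs infinitely often in \eqref{eq:Z}. Also, $Z$ almost surely avoids the boundaries of the pieces. Hence $\mu$-almost every point of $A(u)$ lies in a usable cell. The maximal usable cells have disjoint interiors. Select finitely many of them with total measure at least $\mu(A(u))/2$.

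Let $T$ be a selected cell. After a similarity, we have coordinates $(t_1,t_2)$ in which $T=[0,1]^2$, the square $[-1,0]\times[0,1]$ is a hole, and $u=\alpha+\beta t_1$ on $T$. On $T$ put $u'=\alpha+\beta\varphi$, where
\begin{equation}\label{eq:fold}
\varphi(t_1,t_2)=\max\bigl\{t_1,\ \min\{t_2,\,1-t_2,\,\tfrac13\}\bigr\}.
\end{equation}
Outside the selected cells put $u'=u$. We have $\varphi=t_1$ on the top, bottom and right sides of $T$, and the rest of $\partial T$ borders only the hole. Thus $u'$ is continuous on $S_m$ for large $m$. The selected cells lie in $\{1/3\le x\le2/3\}$, and $\varphi$ is piecewise affine with gradients $0$, $(1,0)$ and $(0,\pm1)$. So $u'$ is a ramp of the required kind.

Finally, $\varphi$ is constant on $[0,\frac13]\times[\frac13,\frac23]$. In the same coordinates, this square contains the ball of $S$ with center $(0,\frac12)$ and radius $\frac16$. By Lemma \ref{lem:measure}, its measure is at least an absolute constant times $\mu(T)$. Summing over the selected cells gives \eqref{eq:gain}.
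\end{proof}

\section{Validity of the $1$-Poincar\'e inequality: summable sequences}\label{sec:l1}

\subsection{Reduction to adjacent cells}
In this subsection $\ba$ and $p\ge1$ are arbitrary. The following criterion will be used for both theorems.

\begin{proposition}\label{prop:criterion}
Let $u\colon S\to\R$ be continuous and let $\rho\ge0$ be Borel. Suppose that a number $u_T$ is assigned to each cell $T$ in such a way that:
\begin{enumerate}
\item[(A)] $u_T$ lies between the minimum and the maximum of $u$ on $T\cap S$, and it is the arithmetic mean of the $u_{T'}$ over some collection of at least half of the children $T'$ of $T$;
\item[(B)] for all $k$ and all adjacent $k$-cells $T,T'$,
\[
|u_T-u_{T'}|\le Ks_kv_k^{-1/p}\|\rho\|_{L^p(T\cup T')}.
\]
\end{enumerate}
Then \eqref{eq:PI} holds for every ball, with $\lambda=8$ and $C\lesssim K$.
\end{proposition}

The proof rests on a discrete inequality. A \emph{$k$-block} is a rectangle made of $k$-squares and contained in a $2\times2$ array of $(k-1)$-squares. For a $k$-block $W$, let $W^+$ be the union of $W$ and the rings of all $k$-holes contained in $W$.

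\begin{lemma}\label{lem:block}
Let $W$ be a $k$-block with at most $L$ rows and at most $L$ columns. For every real function $h$ on the $k$-cells,
\[
\sum_{T,T'\subset W}|h(T)-h(T')|^p\lesssim L^{p+2}\sum_{\substack{U,U'\subset W^+\\ U\sim U'}}|h(U)-h(U')|^p .
\]
\end{lemma}

\begin{proof}
Given $k$-cells $T,T'\subset W$, we can walk from $T$ to $T'$ through $k$-squares of $W$ along a row and then a column, or along a column and then a row. One of these two routes stays in $S_{k-1}$. This is clear if the parents of $T$ and $T'$ are equal or adjacent. Otherwise the parents are diagonally opposite in the $2\times2$ array, and we need one of the other two squares of the array to be a cell. If neither were, both would lie in holes. Since they touch, they would lie in the same hole, which by convexity would overlap the two parents. This is impossible.

The chosen route consists of $k$-cells and $k$-holes. Bypass each hole by a shortest walk in its ring, and erase any loops. The result is a chain of adjacent $k$-cells in $W^+$ with at most $4L$ steps. By H\"older's inequality, $|h(T)-h(T')|^p$ is at most $(4L)^{p-1}$ times the sum of $|h(U)-h(U')|^p$ over these steps.

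If the chain visits $U$, then the original route contains a square that meets $U$. So $T$ or $T'$ lies in one of the three rows or three columns that meet $U$. A given step is therefore used by at most $12L^3$ pairs $(T,T')$. Summing over all pairs proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
A cell is adjacent to at most four others. So for $W$ and $L$ as in Lemma \ref{lem:block}, condition (B) gives
\begin{equation}\label{eq:block}
\frac{v_k}{L^2}\sum_{T,T'\subset W}|u_T-u_{T'}|^p\lesssim(KLs_k)^p\int_{W^+}\rho^p\,d\mu .
\end{equation}
Let $u_k$ be the function, defined $\mu$-almost everywhere, that equals $u_T$ on each $k$-cell $T$.

First let $W$ be a $(k-1)$-cell, so that $L=N_k$ and $W^+=W$. By (A) and Jensen's inequality, $|u_T-u_W|^p\lesssim L^{-2}\sum_{T'\subset W}|u_T-u_{T'}|^p$ for each child $T$. Thus \eqref{eq:block} yields
\[
\int_W|u_k-u_{k-1}|^p\,d\mu\lesssim(Ks_{k-1})^p\int_W\rho^p\,d\mu .
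\]
By addition, this holds for every union $W$ of $(k-1)$-squares. Now $u_j\to u$ in $L^\infty(\mu)$ by (A), and $\sum_{j\ge k}s_j\le2s_k$. Telescoping, we obtain
\begin{equation}\label{eq:small}
\|u-u_k\|_{L^p(W)}\lesssim Ks_k\|\rho\|_{L^p(W)}
\end{equation}
for every $k\ge0$ and every union $W$ of $k$-squares.

Next let $B=B(z,r)$. We claim that for some constant $b$,
\begin{equation}\label{eq:ball}
\|u-b\|_{L^p(B)}\lesssim K\min\{r,\tfrac12\}\,\|\rho\|_{L^p(8B)} .
\end{equation}
If $r\ge1/2$, then $8B=S$ and this follows from \eqref{eq:small} with $k=0$. Otherwise choose $k$ with $s_k\le2r<s_{k-1}$. Let $W$ be the smallest rectangle of $k$-squares that contains the open disc with center $z$ and radius $r$. Then $W$ is a $k$-block, we may take $L=6r/s_k$, and $W^+\cap S\subset8B$. By Lemma \ref{lem:measure}, $W$ contains at least $\mu(B)/v_k\gtrsim L^2$ of the $k$-cells. By \eqref{eq:block}, one of them, $T'$, satisfies
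\[
\int_W|u_k-u_{T'}|^p\,d\mu=v_k\sum_{T\subset W}|u_T-u_{T'}|^p\lesssim(Kr)^p\int_{8B}\rho^p\,d\mu .
\]
Together with \eqref{eq:small}, this proves \eqref{eq:ball} with $b=u_{T'}$.

The left side of \eqref{eq:PI} is at most $2\mu(B)^{-1/p}\|u-b\|_{L^p(B)}$. Since $\mu(8B)\lesssim\mu(B)$ and $\min\{r,1/2\}\le\diam B$, the proposition follows.
\end{proof}

\subsection{Verification of the criterion for $p=1$}

\begin{proposition}\label{prop:yes1}
The $1$-Poincar\'e inequality holds on $S_\ba$ when $\ba\in\ell^1$.
\end{proposition}

\begin{proof}
Let $u$ be continuous with upper gradient $\rho$, and let $T=I\times J$ be a $k$-cell. Cut $I$ into $N_{k+1}$ equal closed intervals and discard the middle one. Repeat this in the remaining intervals with $N_{k+2},N_{k+3},\ldots$. This leaves a Cantor set $I^*$ of length
\[
s_k\prod_{j>k}(1-a_j)\ge s_k/K,\qquad K=e^{2\|\ba\|_1}.
\]
Define $J^*$ in the same way. Each hole lies in the middle row and the middle column of its cell, so $I\times J^*$ and $I^*\times J$ are contained in $S$.

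Let $u_T$ be the Lebesgue mean of $u$ over $I^*\times J^*$. It is the arithmetic mean of the $u_{T'}$ over the $(N_{k+1}-1)^2$ children outside the middle row and column. These are at least half of the children, so (A) holds.

Let $T'$ be adjacent to $T$, say $T'=I'\times J$. For $y\in J^*$ the segment $(I\cup I')\times\{y\}$ lies in $S$. Hence $|u(x,y)-u(x',y)|\le\int_{I\cup I'}\rho(t,y)\,dt$ for $x\in I^*$ and $x'\in(I')^*$. Averaging in $x$, $x'$ and $y$ gives
\[
|u_T-u_{T'}|\le\frac K{s_k}\iint_{(T\cup T')\cap S}\rho(t,y)\,dt\,dy .
\]
Lebesgue measure on $S$ gives equal mass to all cells of any one generation, so it equals $\theta\mu$ for a constant $\theta$. Evaluating on $T$ shows that $\theta\le s_k^2/v_k$. This proves (B), and Proposition \ref{prop:criterion} applies.
\end{proof}

Propositions \ref{prop:no1} and \ref{prop:yes1} prove Theorem \ref{thmA}.

\section{Validity of the $p$-Poincar\'e inequality: square-summable sequences}\label{sec:l2}

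Fix $\ba\in\ell^2$ and $p>1$, and set
\[
q=\frac p{p-1},\qquad C_q=64\cdot3^{q-1},\qquad K_0=\exp\bigl(C_q\|\ba\|_2^2/q\bigr).
\]
The segments of the last section are replaced by the following curves.

\begin{proposition}\label{prop:curve}
Let $T,T'$ be adjacent $k$-cells. There is a random curve $\gamma$ in $S$, almost surely rectifiable, whose endpoints have laws $v_k^{-1}\mu|_T$ and $v_k^{-1}\mu|_{T'}$, and such that
\[
\E\int_\gamma g\,ds\le2K_0s_kv_k^{-1/p}\|g\|_{L^p(T\cup T')}
\]
for every Borel function $g\ge0$.
\end{proposition}

We first show that this completes the proof of Theorem \ref{thmB}.

\subsection{Verification of the criterion for $p>1$}
Let $u$ be continuous with upper gradient $\rho$, and put $u_T=\fint_Tu\,d\mu$. Condition (A) holds with the collection of all children. For adjacent cells $T,T'$ and $\gamma$ as in Proposition \ref{prop:curve},
\[
|u_T-u_{T'}|=\bigl|\E\bigl[u(\gamma(0))-u(\gamma(1))\bigr]\bigr|\le\E\int_\gamma\rho\,ds .
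\]
So (B) holds with $K=2K_0$, and Proposition \ref{prop:criterion} gives the $p$-Poincar\'e inequality. With Proposition \ref{prop:no2}, this proves Theorem \ref{thmB}.

\subsection{Translating paths}
Let $G_n$ be the graph whose vertices are the centers of the $n$-cells and whose edges are the segments joining the centers of adjacent $n$-cells. An edge is a \emph{ring edge} if its two cells belong to the same ring. Each ring has eight edges, and different rings have no edge in common.

Let $e=[z,z']$ be an edge of $G_{n-1}$ and let $\xi\in D_n$. The translate $e+s_n\xi$ joins two vertices of $G_n$, and consists of $N_n$ steps of length $s_n$ between centers of $n$-squares. It is a path in $G_n$ unless it passes through the center of an $n$-hole, that is, through $z$ or $z'$. Since $\xi\ne0$, it contains at most one of these two points, and not as an endpoint. If it contains one, replace the two steps at that point by the four ring edges that pass above the hole (for horizontal $e$) or to its right (for vertical $e$). In either case we obtain a simple path $\pi(e,\xi)$ in $G_n$ from $z+s_n\xi$ to $z'+s_n\xi$. It stays in the union of the two cells of $e$.

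Now let $T,T'$ be adjacent $k$-cells with centers $c,c'$, and let $\gamma_k$ be the edge from $c$ to $c'$, parametrized by $[0,1]$. For $n>k$, form $\gamma_n$ from $\gamma_{n-1}$ by replacing each edge $e$ with $\pi(e,\xi_n)$, traversed in the same direction and during the same time interval, at constant speed. Consecutive pieces fit together because the same digit $\xi_n$ is used for all edges. The path $\gamma_n$ need not be simple.

By construction, $\gamma_n$ lies in $S_n\cap(T\cup T')$ and $\|\gamma_n-\gamma_{n-1}\|_\infty\le3s_{n-1}$. Thus $\gamma_n$ converges uniformly to a random curve $\gamma$ in $S$. Its endpoints are $c+\sum_{n>k}s_n\xi_n$ and $c'+\sum_{n>k}s_n\xi_n$, which have the laws required in Proposition \ref{prop:curve}.

\subsection{Counting edges: the proof of Proposition \ref{prop:curve}}
For an edge $f$ of $G_n$, let $w_n(f)$ be the expected number of times that $\gamma_n$ traverses $f$, in either direction. Put
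\[
I_n=s_n^qv_n^{1-q}\sum_fw_n(f)^q .
\]

\begin{lemma}\label{lem:weights}
For $n>k$ we have $I_n\le(1+C_qa_n^2)I_{n-1}$.
\end{lemma}

\begin{proof}
Write $N=N_n$. For edges $e$ of $G_{n-1}$ and $f$ of $G_n$, let $P(e,f)$ be the probability that $\pi(e,\xi_n)$ contains $f$. Since $\xi_n$ is independent of $\gamma_{n-1}$,
\[
w_n(f)=\sum_ew_{n-1}(e)P(e,f).
\]
Let $m(f)=3$ if $f$ is a ring edge, and $m(f)=1$ otherwise.

First fix $f$. Distinct pairs $(e,\xi)$ give distinct segments $e+s_n\xi$, because the endpoints of such a segment determine their parent cells and their digit. Each segment has $N$ steps. So at most $N$ of them contain $f$, and at most $2N$ of them pass through the center of a given hole. If $\pi(e,\xi)$ contains $f$, then either $e+s_n\xi$ contains $f$, or $f$ is a ring edge and $e+s_n\xi$ passes through the center of its hole. Hence
\begin{equation}\label{eq:count1}
\sum_eP(e,f)\le\frac{N\,m(f)}{N^2-1}.
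\end{equation}

Next fix $e$, say horizontal. The path $\pi(e,\xi)$ has at most $16$ ring edges and at most $N$ other edges. It has no ring edge unless the second coordinate of $\xi$ is $0$ or $\pm1$. For $\xi=\xi_n$, this happens with probability at most $3N/(N^2-1)\le4/N$. Hence
\begin{equation}\label{eq:count2}
\sum_fP(e,f)\,m(f)^{q-1}\le N+\frac4N\cdot16\cdot3^{q-1}=N(1+C_qa_n^2).
\end{equation}

By H\"older's inequality and \eqref{eq:count1},
\[
w_n(f)^q\le\Bigl(\frac{N\,m(f)}{N^2-1}\Bigr)^{q-1}\sum_ew_{n-1}(e)^qP(e,f).
\]
Summing over $f$ and using \eqref{eq:count2}, we get
\[
\sum_fw_n(f)^q\le\frac{N^q}{(N^2-1)^{q-1}}\,(1+C_qa_n^2)\sum_ew_{n-1}(e)^q .
\]
Since $s_n=s_{n-1}/N$ and $v_n=v_{n-1}/(N^2-1)$, this is the assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:curve}]
The path $\gamma_k$ is a single edge, so $I_k=s_k^qv_k^{1-q}$. Lemma \ref{lem:weights} now gives $I_n^{1/q}\le K_0s_kv_k^{-1/p}$ for all $n\ge k$. Let $g\ge0$ be continuous on $[0,1]^2$. By H\"older's inequality,
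\[
\E\int_{\gamma_n}g\,ds\le\sum_fs_nw_n(f)\max_fg\le I_n^{1/q}\Bigl(v_n\sum_{f\subset T\cup T'}\max_fg^p\Bigr)^{1/p}.
\]
Assign each edge $f\subset T\cup T'$ to the $n$-cell at its left or lower end. Each cell has measure $v_n$ and receives at most two edges. By the uniform continuity of $g$, the expression in parentheses has upper limit at most $2\int_{T\cup T'}g^p\,d\mu$ as $n\to\infty$. Lemma \ref{lem:limit}, applied with $\sigma=\mu|_{T\cup T'}$, completes the proof.
\end{proof}

\end{document}
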